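\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\avg#1{\langle#1\rangle}
\def\Tr{\mathrm{Tr}}

\begin{document}
\title{Spin gap and dimer order in symplectic exchange chains
with hyperfine spin $F\ge\frac52$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of a spin-gapped dimer phase in the $Sp(N)$ exchange chain of fermions with $N=2F+1$ components, for every hyperfine spin $F\ge\frac52$. The result holds in an explicit window $0\le J_2/J_0<r_N$ of the ratio between the multiplet and singlet exchanges. The window is narrow at small $N$ and widens to $J_2/J_0<\frac25$ at large $N$. Inside it we obtain explicit lower bounds, uniform in the chain length, on the spin gap, the spinon energy and a period-two order parameter. Spin correlations decay exponentially. Earlier proofs required either $J_2=0$, or $N$ sufficiently large and $J_2$ sufficiently small. The loop expansion of this model has a sign problem. We avoid it by estimating one loop in absolute value and bounding all the others together by an operator norm. The estimate does not reach $F=\frac32$. For that case we prove that every ring of length $4$ modulo $8$ has a ground-state degeneracy at some $J_2/J_0$ between $0$ and $1$.
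\end{abstract}
\maketitle

\section{Introduction}

Cold fermionic atoms carry hyperfine spins well above $\frac12$, and their Mott insulators are magnets with $N=2F+1$ states per site. For $F=\frac32$ the contact interaction has an exact $Sp(4)$ symmetry \cite{wu2003}. For larger $F$, an $Sp(N)$ symmetry appears when all non-singlet scattering channels have equal strength \cite{wu2006,lech}. With one atom per site there are then two exchange constants, $J_0$ in the bond singlet channel and $J_2$ in the multiplet channel.

In one dimension (1D), bosonization predicts a dimer phase with a spin gap for $J_0>J_2$ \cite{wu2005}. Hung, Wang and Wu \cite{hww} supported this prediction numerically for $N=4$. On open chains of up to 80 sites they found a finite spin gap, a two-site modulation and exponentially decaying spin correlations. On rings they found two nearly degenerate singlets.

Much less has been proved. At $J_2=0$ the chain is a Temperley-Lieb model, whose gap is known from the Bethe ansatz \cite{bb,klumper}. Dimerization at this point was proved by Nachtergaele and Ueltschi \cite{nu} for $N\ge17$, and by Aizenman, Duminil-Copin and Warzel \cite{adw} for $N\ge3$. Both proofs use positive loop weights, and positivity is lost when $J_2>0$.

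The closest earlier result is due to Bj\"ornberg, M\"uhlbacher, Nachtergaele and Ueltschi \cite{bmnu}. Their Theorems 1.3 and 1.4 cover the present model. By a cluster expansion they obtain dimerization and a unique gapped ground state for $N>n_0$ and $J_2/(J_0-J_2)<2u_0$, where the constants $n_0$ and $u_0$ are left unspecified. Bj\"ornberg and Ryan \cite{br} treat a wide range of couplings in $O(n)$ chains, for large $n$ and positive weights. The recent purity bootstrap \cite{openai,grover} needs a Hermitian spatial transfer matrix and a finite-size computation. To our knowledge it has not been applied to this chain.

In this article we prove the spin gap and the period-two order for every even $N\ge6$, in explicit windows of $J_2/J_0$. For $N\ge22$ the window extends beyond the usual range of reflection positivity. The proof needs no cluster expansion and no numerical simulation. The loop representation is that of Refs.~\onlinecite{toth,an,ueltschi}, and the control of long loops by counting paths goes back to Ref.~\onlinecite{nu}. The new step is to sum all loops but one back into Hermitian time evolutions. Their signs then cost nothing, and their energies can be compared by the variational principle.

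The model is defined in Sec.~\ref{sec:model}. Section~\ref{sec:gap} states the theorem and proves the spin gap, and Sec.~\ref{sec:order} derives the dimer order from it. The spin-$\frac32$ chain is discussed in Sec.~\ref{sec:four}. The appendices contain the path counting, the clustering estimate and the case $N=6$.

\section{Model Hamiltonian and the $Sp(N)$ symmetry}
\label{sec:model}

\subsection{Magnetic exchanges at one particle per site}

Let $N$ be even, and label the states of a site by $\alpha=-F,\dots,F$. The charge conjugation matrix is $R_{\alpha\beta}=\mathrm{sgn}(\alpha)\,\delta_{\alpha,-\beta}$, so $R^T=R^{-1}=-R$. The group $Sp(N)$ consists of the unitary matrices $g$ with $gRg^T=R$. It leaves invariant the two-site vector
\begin{equation}
|R\rangle=\sum_{\alpha\beta}R_{\alpha\beta}|\alpha\beta\rangle,
\qquad \avg{R|R}=N .
\end{equation}
On the bond $(j,j+1)$, let $P_j=|R\rangle\langle R|/N$ be the singlet projector and let $X_j$ exchange the two spins.

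Superexchange lowers the singlet by $J_0$ and the other antisymmetric states by $J_2$. Up to a constant,
\begin{equation}
\begin{gathered}
H=\sum_j h_j,\qquad h_j=vX_j-uP_j,\\
u=J_0-J_2,\qquad v=J_2/2 .
\end{gathered}
\label{eq:H}
\end{equation}
For $N=4$ this is the model of Ref.~\onlinecite{hww}. We assume $J_0>J_2\ge0$, except in Sec.~\ref{sec:four}. The eigenvalues of $h_j$ are $-u-v$, $-v$ and $v$, so its spectrum has width $J_0$.

We need only one generator of $Sp(N)$, namely $z=\frac12\,\mathrm{diag}(\mathrm{sgn}\,\alpha)$. It satisfies $zR=-Rz$ and $e^{2\pi iz}=-1$. We write $Q=\sum_x z_x$. Since the Lie algebra is simple, $Q$ is nonzero in every nontrivial multiplet.

\subsection{The sign problem}

In a product of singlets, $\avg{-X_j}$ equals $1$ inside a singlet and $-1/N$ between two singlets. The expansion of $e^{-\beta H}$ therefore has terms of both signs once $J_2>0$.

Reflection positivity is also limited. Take an orthonormal Hermitian basis $T$ of the on-site operators, each odd or even under time reversal. Then
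\begin{equation}
h=\Big(v+\frac uN\Big)\sum_{\rm odd}T\otimes T
+\Big(v-\frac uN\Big)\sum_{\rm even}T\otimes T .
\end{equation}
The usual positivity condition is $v\le u/N$, that is, $J_2/J_0\le2/(N+2)$. We do not use it.

\section{The spin gap of the 1D chains}
\label{sec:gap}

\subsection{Main results}

Let $E_L$ be the ground-state energy of the open chain of $L$ sites, with $E_0=E_1=0$. Let $E_L^*$ be its lowest energy among the non-singlet states. For $N\ge8$ define $\Delta=\max(\Delta_1,\Delta_2)$, where
\begin{align}
\Delta_1&=\Big(1-\frac4{\sqrt N}\Big)(J_0-J_2)
-\frac32\Big(1+\frac1N\Big)J_2,\label{eq:D1}\\
\Delta_2&=\Big(1-\frac{1+\sqrt3}{\sqrt N}\Big)(J_0-J_2)\nonumber\\
&\qquad-\Big(\frac72+2\sqrt3+\frac3{2N}\Big)J_2 .\label{eq:D2}
\end{align}
The condition $\Delta>0$ has the form $J_2/J_0<r_N$. Values of $r_N$ are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{c|cccccccc}\hline
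$N$&8&10&12&16&22&36&100&$\infty$\\ \hline
$r_N$&0.0047&0.018&0.028&0.042&0.085&0.177&0.283&0.4\\ \hline
\end{tabular}
\caption{The threshold $r_N$ from Eqs.~(\ref{eq:D1}) and (\ref{eq:D2}), rounded down. It exceeds $2/(N+2)$ for $N\ge22$.}
\label{tab}
\end{table}

\medskip\noindent{\bf Theorem.}
{\it Let $N\ge8$ be even and $\Delta>0$. Below, $\avg{\cdot}$ is the expectation in any ground state of an open chain of even length $L$.

(a) For every even $L\ge2$, $E_L^*-E_L\ge\Delta$. In particular, all ground states are singlets.

(b) For every odd $L$, the spinon energy obeys
$E_L-\frac12(E_{L-1}+E_{L+1})\ge\Delta/2$.

(c) Fix an even integer $K\ge10J_0/\Delta$, and set
\begin{equation}
U_j=\exp\Big(2\pi i\sum_{n=1}^K\frac nK\,z_{j+n}\Big).
\end{equation}
Then $(-1)^j\,\mathrm{Re}\avg{U_j}>\frac12$ for all $0\le j\le L-K$.

(d) For traceless on-site operators of norm one,
$|\avg{O_xO'_y}|\le Ce^{-|x-y|/\xi}$, with $C$ and $\xi$ independent of $L$.

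(e) Every ring of even length $L\ge4$ has a spin gap of at least $\Delta$. If $L>\pi^2J_0/\Delta$, it has two singlets whose momenta differ by $\pi$ and whose energies lie within $\pi^2J_0/L$ of the ground-state energy.

(f) For odd $j$, and either neighboring bond,
\begin{equation}
\avg{h_{j\pm1}}-\avg{h_j}\ge2\Delta-(1+1/N)J_0 .
\label{eq:bond}
\end{equation}

For $N=6$ and $J_2/J_0\le1/1600$, statements (a)--(d) hold with $\Delta=J_0/200$.}
\medskip

The operator $U_j$ is local, since $K$ does not depend on $L$. Thus (c) shows that every infinite-volume limit of these ground states differs from all its translates by an odd number of sites. The order parameter in (f) is the ordinary bond energy, but the bound is positive only in part of the window. As $N\to\infty$, the bounds in (a) and (f) tend to $J_0-\frac52J_2$ and $J_0-5J_2$.

We take $N\ge8$ in this section and the next. The changes for $N=6$ are given in Appendix~\ref{app:six}.

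\subsection{The energy cost of removing spins}
\label{sec:cost}

The normalized projector on the ground space of an open chain is $Sp(N)$ invariant. By Schur's lemma, its one-site density matrices equal $1/N$. In a product of two such states, a bond joining the two chains has energy $\Tr\,h/N^2\le v/N$. Hence
\begin{equation}
E_{\ell+\ell'}\le E_\ell+E_{\ell'}+v/N .
\label{eq:glue}
\end{equation}
Taking $\ell'=2$ and using $E_2=-u-v$ gives
\begin{equation}
E_{\ell+2}\le E_\ell-2m,\qquad
m=\frac12\Big(u+v-\frac vN\Big).
\label{eq:add}
\end{equation}

Now remove a set $A$ of $k$ sites from the chain, together with all bonds touching them. Call the remaining Hamiltonian $H_A$ and its lowest eigenvalue $E(A)$. It describes at most $k+1$ decoupled open chains. Joining them by Eq.~(\ref{eq:glue}) gives $E_{L-k}\le E(A)+kv/N$. Let $\epsilon\in\{0,1\}$ be the parity of $k$. Applying Eq.~(\ref{eq:add}) $(k-\epsilon)/2$ times, we obtain
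\begin{equation}
E(A)\ge E_{L-\epsilon}-\epsilon m+km',\qquad m'=m-\frac vN .
\label{eq:cost}
\end{equation}
Each removed site thus costs at least $m'$, wherever it lies. The reference energy is the exact energy of a finite chain, so the error does not grow with $L$.

\subsection{Expansion around one marked loop}
\label{sec:loop}

The lowest non-singlet energy is
\begin{equation}
E_L^*=-\lim_{\beta\to\infty}\frac1\beta\ln\Tr\,Q^2e^{-\beta H}.
\label{eq:star}
\end{equation}
Expand $e^{-\beta H}$ in powers of $H$, and write $\beta^n/n!$ as an integral over ordered times. A term is a finite set $\omega$ of links $(j,\tau)$. Each link is either a cross, standing for $-vX_j$, or a bar, standing for $(u/N)|R\rangle\langle R|$. The expansion converges absolutely at fixed $L$ and $\beta$.

Draw a vertical wire at each site, with periodic time. A cross exchanges two wires. A bar joins the two lower wires by $\langle R|$ and the two upper wires by $|R\rangle$. The wires close into loops, and the trace is a tensor network that factorizes over these loops.

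Insert $e^{i\phi Q}$ at time zero. Along a loop $\gamma$ we collect a factor $\pm R$ at each reversal of the time direction, and a factor $e^{i\phi z}$ at each passage through time zero. The number of reversals is even, and $R$ anticommutes with $z$. The loop therefore contributes $\pm N\cos(w\phi/2)$. Here $w$ is its winding number in time, and the sign depends on $\gamma$ alone. Two derivatives at $\phi=0$ give
\begin{equation}
\Tr\,Q^2e^{-\beta H}=\int d\omega\,W(\omega)
\sum_{\gamma\in\omega}\frac{w(\gamma)^2}{4},
\label{eq:Q2}
\end{equation}
where $W(\omega)$ is the signed weight of $\omega$ in $\Tr\,e^{-\beta H}$.

We now exchange the two sums. Fix the loop $\gamma$ and the links that it passes through. Let $A(\tau)$ be the set of sites it occupies at time $\tau$. The other links may lie anywhere on the bonds that do not touch $A(\tau)$. Summing over them, {\it with their signs}, restores the evolution $e^{-sH_A}$ of the unmarked spins in each time interval $s$ between links of $\gamma$. This operator has norm $e^{-sE(A)}$.

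At a link of $\gamma$ the unmarked spins undergo one of three maps.
\begin{itemize}
\item If $\gamma$ uses one wire of a cross, one unmarked spin moves by one site. This map has norm $1$.
\item If $\gamma$ uses one arc of a bar, the other arc inserts $|R\rangle$ or $\langle R|$. This map has norm $\sqrt N$.
\item If $\gamma$ uses a link twice, the map is the identity.
\end{itemize}
The trace over the unmarked spins is at most $N^L$ times the product of these norms.

Let $\gamma$ contain $n_\times$ distinct crosses, $n_1$ bars used once and $n_2$ bars used twice. Write $|\gamma|=\int_0^\beta|A(\tau)|d\tau$ for its vertical length, and define
\begin{equation}
\rho_\lambda(\gamma)=v^{n_\times}a^{n_1}
\Big(\frac a{\sqrt N}\Big)^{n_2}e^{-\lambda|\gamma|},
\qquad a=\frac u{\sqrt N}.
\label{eq:rho}
\end{equation}
At every time, the number of upward strands of $\gamma$ minus the number of downward strands is $w$. So $|A(\tau)|\ge|w|$, and $|A(\tau)|$ has the same parity $\epsilon$ as $w$. In particular $|w|\le L$. By Eq.~(\ref{eq:cost}), the contribution of $\gamma$ to Eq.~(\ref{eq:Q2}) has modulus at most
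\begin{equation}
L^2N^{L+1}\,e^{-\beta(E_{L-\epsilon}-\epsilon m)}\,\rho_{m'}(\gamma).
\label{eq:one}
\end{equation}

The remaining sum has only positive terms. It is bounded in Appendix~\ref{app:count}.

\medskip\noindent{\bf Lemma.}
{\it Let $N\ge8$, $\eta=(1+\sqrt3)/2$ and
\begin{equation}
\lambda=\min(2a+2v,\ \eta a+4\eta^2v).
\label{eq:lambda}
\end{equation}
On an open chain or a ring, the total weight $\rho_\lambda$ of all loops through a given point is at most $2\eta$, for every $L$ and $\beta$.}

\subsection{Spinon energy and spin gap}
\label{sec:induct}

Put $\mu=m'-\lambda$. Substituting the values of $u$ and $v$ shows that $2\mu=\Delta$, so $\mu>0$. Only loops with $w\ne0$ enter Eq.~(\ref{eq:Q2}), and each of them passes through one of the $L$ points at time zero. Moreover $\rho_{m'}=e^{-\mu|\gamma|}\rho_\lambda$, with $|\gamma|\ge\beta$ for odd $w$ and $|\gamma|\ge2\beta$ for even $w\neq0$. Equations~(\ref{eq:star}) and (\ref{eq:one}) and the Lemma give
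\begin{equation}
E_L^*\ge\min\big(E_L+2\mu,\ E_{L-1}-m+\mu\big).
\label{eq:rec}
\end{equation}

An odd chain has no singlets, because $-1\in Sp(N)$ acts on it as $-1$. Hence $E_L^*=E_L$, and the first alternative in Eq.~(\ref{eq:rec}) is impossible:
\begin{equation}
E_L\ge E_{L-1}-m+\mu\qquad(L\ \text{odd}).
\label{eq:odd}
\end{equation}
Together with $E_{L+1}\le E_{L-1}-2m$, this proves (b).

For even $L$, apply Eq.~(\ref{eq:odd}) at length $L-1$ and then Eq.~(\ref{eq:add}):
\begin{equation}
E_{L-1}-m+\mu\ge E_{L-2}-2m+2\mu\ge E_L+2\mu .
\end{equation}
Both alternatives in Eq.~(\ref{eq:rec}) now give $E_L^*\ge E_L+\Delta$. This proves (a).

Next consider an even ring. Closing an open chain of $L-2$ sites with a singlet pair shows that its ground-state energy is at most $G=E_{L-2}-2m+v/N$. Removing $k\ge1$ sites leaves at most $k$ pieces, so $E(A)\ge E_{L-k}-(k-1)v/N$. Equations~(\ref{eq:add}) and (\ref{eq:odd}) then give
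\begin{equation}
E(A)\ge G+km'+\epsilon\mu .
\end{equation}
Use this in place of Eq.~(\ref{eq:cost}). Loops of both parities are now suppressed by $e^{-\beta(G+2\mu)}$, which proves the gap in (e).

\section{The dimer order}
\label{sec:order}

\subsection{Long-range order of period two}

We use the twist operator of Lieb, Schultz and Mattis \cite{lsm} in its local form \cite{al,tasaki}. The link between bounded charge fluctuations and broken translation symmetry is known \cite{an,agl}. The spin gap makes it quantitative.

Let $f(x)$ equal $0$ for $x\le j$, $(x-j)/K$ for $j\le x\le j+K$, and $1$ beyond. Put $B=\sum_xf(x)z_x$. Since $e^{2\pi iz}=-1$, and $L$ and $K$ are even,
\begin{equation}
e^{2\pi iB}=(-1)^jU_j .
\end{equation}
A ground state $\Psi$ is a singlet, and the group average of $B$ vanishes. So $B\Psi$ is orthogonal to all singlets, and (a) gives
\begin{equation}
\Delta\avg{B^2}\le\avg{B(H-E_L)B}=\tfrac12\avg{[B,[H,B]]}.
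\end{equation}

Each $h_x$ commutes with $z_x+z_{x+1}$. Hence at most $K$ bonds contribute, each with
\begin{equation}
\frac1{K^2}[z_{x+1},[h_x,z_{x+1}]]
=\frac{\sigma h_x\sigma-h_x}{2K^2},
\end{equation}
where $\sigma=2z_{x+1}$ is unitary. The spectrum of $h_x$ has width $J_0$, so $\|\sigma h_x\sigma-h_x\|\le J_0$. Thus $\avg{B^2}\le J_0/(4K\Delta)$, and
\begin{equation}
(-1)^j\mathrm{Re}\avg{U_j}\ge1-2\pi^2\avg{B^2}
\ge1-\frac{\pi^2J_0}{2K\Delta}>\frac12 .
\end{equation}
This proves (c). Statement (d) also follows from (a), as shown in Appendix~\ref{app:cluster}.

\subsection{The two low singlets on a ring}

Choose a ground state $\Psi$ of the ring with definite momentum, and let $U=\exp(2\pi i\sum_xxz_x/L)$. Translation maps $U$ to $-Ue^{-2\pi iQ/L}$. Since $Q\Psi=0$, the states $U\Psi$ and $U^\dagger\Psi$ have momentum shifted by $\pi$.

Averaged over these two states, each bond energy changes by $\sin^2(\pi/L)\avg{\sigma h\sigma-h}\le\pi^2J_0/L^2$. So there is an eigenstate with the shifted momentum within $\pi^2J_0/L$ of the ground-state energy. If this is less than $\Delta$, the eigenstate is a singlet. This completes (e).

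\subsection{Alternation of the bond energies}

Let $j$ be odd. Deleting the bond $j$ leaves two odd chains. By Eqs.~(\ref{eq:odd}), (\ref{eq:glue}) and (\ref{eq:add}),
\begin{equation}
E_L-\avg{h_j}\ge E_j+E_{L-j}\ge E_L+\Delta-v/N .
\end{equation}
Thus $\avg{h_j}\le-\Delta+v/N$. On the other hand, $P_jP_{j\pm1}P_j=P_j/N^2$ implies $\|P_j+P_{j\pm1}\|=1+1/N$, so
\begin{equation}
h_j+h_{j\pm1}\ge-2v-u(1+1/N).
\end{equation}
Subtracting twice the bound on $\avg{h_j}$, and using $u+2v=J_0$, gives Eq.~(\ref{eq:bond}).

\section{The spin-$\frac32$ chain}
\label{sec:four}

At $N=4$ and $J_2=0$ the weight $a$ of a turn equals the cost $m'$ of a marked site, and our path counting gives no bound. We can, however, refine one finite-size statement. Reference~\onlinecite{hww} reports a unique ground state for all couplings whenever $L$ is a multiple of four. On rings this cannot always hold.

\medskip\noindent{\bf Proposition.}
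{\it Let $N=4$ and $L=4n$ with $n$ odd. The ground state of the ring is degenerate for some $J_2/J_0\in[0,1]$.}
\medskip

Suppose instead that it is unique on the whole interval. It is then a singlet, and by continuity its translation eigenvalue is constant. We compute this eigenvalue at the two ends.

At $J_2=J_0$ the ground state is an $SU(4)$ singlet, so each of the four components occurs $n$ times. Multiply each basis state by $(-1)^I$, where $I$ counts the pairs $x<y$ with $\alpha_x>\alpha_y$. Exchanging two unequal neighbors flips this sign. This includes the closing bond, because the two components occur equally often. All off-diagonal elements of $H$ become nonpositive, so the ground state has nonnegative amplitudes in the new basis. A translation carries one spin past $3n$ unequal spins. Its eigenvalue is therefore $(-1)^{3n}=-1$.

At $J_2=0$, let $R_e$ and $R_o$ be the products of $R$ over the even and the odd sites. Conjugation by $R_e$ turns every $P_j$ into $\frac14\sum_{\alpha\beta}|\alpha\alpha\rangle\langle\beta\beta|$. So $\Psi=R_e\Phi$, with $\Phi$ nonnegative and translation invariant. The translate of $\Psi$ is
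\begin{equation}
R_o\Phi=R_oR_e^{-1}\Psi=(-1)^{L/2}R^{\otimes L}\Psi=\Psi,
\end{equation}
since $R\in Sp(4)$. The eigenvalue is now $+1$, a contradiction.

The Proposition applies to $L=12$, where Ref.~\onlinecite{hww} sees a very small singlet splitting for $\tan^{-1}(J_0/J_2)$ between $50^\circ$ and $60^\circ$.

\section{Conclusion}

We have proved that the $Sp(N)$ exchange chain has a spin gap, a positive spinon energy, exponentially decaying spin correlations and period-two long-range order for every $F\ge\frac52$. The couplings allowed are explicit and reach $J_2/J_0<\frac25$ at large $N$. The proof uses neither positive weights nor reflection positivity.

The result falls short of the full 1D phase diagram proposed in Refs.~\onlinecite{wu2005,hww}. It does not prove dimerization for $N=4$, and it says nothing about $J_2/J_0\ge r_N$, including the gapless side. It also gives no gap within the singlet sector, which Ref.~\onlinecite{bmnu} does obtain in its perturbative range. For this reason we have not excluded additional order with a longer even period.

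\appendix

\section{The sum over marked loops}
\label{app:count}

We prove the Lemma by constructing the loop one vertical segment at a time, starting upward from the given point. At each step, let $D\le\beta$ be the distance ahead to the starting point or to the first link already found, whichever is nearer. There are two possibilities.
\begin{itemize}
\item After a distance $s<D$ the path meets a new link, on its left or its right. A new bar has weight $a$ and a new cross has weight $v$.
\item The path travels the distance $D$. It then closes, or it takes the unused wire of an old link. An old bar has weight $N^{-1/2}$ and an old cross has weight $1$.
\end{itemize}
Traveling a distance $s$ has weight $e^{-\lambda s}$. The product of these weights is $\rho_\lambda(\gamma)$, and the integration over link times is the integration over the distances $s$.

For $\lambda=2a+2v$, the total weight of one step is at most
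\begin{equation}
\int_0^D\lambda e^{-\lambda s}ds+e^{-\lambda D}=1 .
\end{equation}
By induction, the loops that close within $n$ steps have total weight at most $1$, for every $n$.

For $\lambda=\eta a+4\eta^2v$ we keep a short memory of the path, as is usual for self-avoiding walks \cite{fs}. Call a side {\it closed} if the neighboring point on that side has already been visited or lies outside the chain. No new link can occur on a closed side. This has two consequences.

(i) Suppose a segment of length $x$ ends in a bar. The next segment runs back alongside it, so the side of that bar is closed for $s<x$.

(ii) Suppose the path then meets a new bar on that same side, at some $s>x$. It re-enters the column of the earlier segment and moves toward it, so the next value of $D$ is at most $s-x$. Throughout the next step it runs alongside the segment of length $s$. One side is therefore closed for the whole step. We call such a bar a {\it reversal}.

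Change the weight of a new cross to $2\eta v$ and that of an old cross to $1/(2\eta)$. This can only increase the weight of a loop. Put $\alpha=1/\eta=\sqrt3-1$, so that
\begin{equation}
\alpha+\alpha^2/2=1,\qquad a+4\eta v=\alpha\lambda .
\end{equation}
Assign to each partial path a value $V$:
\begin{itemize}
\item $V=2$ at the start, after a cross, or after an old bar;
\item $V=1$ after a reversal;
\item $V=1+\alpha e^{-\lambda x}$ after any other new bar, where $x$ is the length of the last segment;
\item $V=\alpha$ once the loop has closed.
\end{itemize}
We claim that the sum over one step of weight times new value is at most the old value.

Write $y=e^{-\lambda s}$ and $d=e^{-\lambda D}$. A side on which no reversal can occur contributes at most
\begin{align}
&\int_0^D\big[a(1+\alpha y)+4\eta v\big]e^{-\lambda s}ds\nonumber\\
&\qquad\le\int_d^1\alpha(1+\alpha y)\,dy\le1-\alpha d .
\end{align}
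Traveling the full distance $D$ contributes at most $d\max(2/\sqrt N,1/\eta,\alpha)$. This equals $\alpha d$ for $N\ge8$. These two terms add to at most $1$.

There is always one such side, and it remains to add the other. When $V=2$ it contributes at most $1$. After a reversal it contributes nothing, by (ii). After any other new bar it contributes, by (i), at most
\begin{equation}
\int_x^\infty(a+4\eta v)e^{-\lambda s}ds=\alpha e^{-\lambda x}.
\end{equation}
This proves the claim. By induction, the closed loops have total weight at most $2/\alpha=2\eta$.

\section{Exponential decay of spin correlations}
\label{app:cluster}

We follow Refs.~\onlinecite{hk,ns} and check that a spin gap suffices. Let $O_x$ and $O'_y$ be traceless, of norm one, and at distance $r\ge1$. Their group averages vanish, so $O_x\Psi$ and $O'_y\Psi$ are orthogonal to all singlets. In the real-time commutator $g(t)=\avg{[O_x(t),O'_y]}$, the first term thus contains only frequencies $\omega\ge\Delta$, and the second only $\omega\le-\Delta$.

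For $p>0$, the integral
\begin{equation}
\frac i{2\pi}\int\frac{e^{-i\omega t-pt^2}}{t+i0}\,dt
\end{equation}
is the unit step function of $\omega$ smoothed by a Gaussian. It differs from the step by at most $\frac12e^{-\omega^2/4p}$. Since $g(0)=0$,
\begin{equation}
|\avg{O_xO'_y}|\le e^{-\Delta^2/4p}
+\frac1{2\pi}\int e^{-pt^2}\frac{|g(t)|}{|t|}\,dt .
\end{equation}
The Lieb-Robinson bound \cite{lr,ns} gives $|g(t)|\le C_0e^{-r}(e^{c|t|}-1)$, with $C_0$ and $c$ independent of $L$. Use it for $|t|\le r/2c$, use $|g|\le2$ otherwise, and choose $p=c\Delta/r$. The result is at most a constant times $e^{-r/2}+e^{-\Delta r/4c}$, which proves (d).

\section{The case $N=6$}
\label{app:six}

Choose units with $u=6$. The condition $J_2/J_0\le1/1600$ implies $v\le0.002$. We sharpen both the energy estimate and the path counting.

{\it Energy estimate.} Join two nonempty chains as in Sec.~\ref{sec:cost}, and apply $1+P$ on the joining bond. Since $\avg P=\frac1{36}$, the squared norm is $\frac{13}{12}$. Before normalization, the joining bond has energy at most $-\frac23+\frac{13}{12}v$. The energy of the two chains rises by one term for each adjacent bond $h'$, namely
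\begin{equation}
\avg{Ph'P}-\avg{Ph'}
=\frac1{36}\Big(\frac{\Tr\,h}{36}-\avg{h'}\Big)
\le\frac{35+7v}{216}.
\end{equation}
After normalization the total change is at most $-\frac{37}{117}+1.06v$. Hence
\begin{equation}
E_{\ell+\ell'}\le E_\ell+E_{\ell'}-b,\qquad b=0.312 .
\end{equation}
So Eq.~(\ref{eq:add}) holds for $\ell\ge1$ with $m=3.156$, and $E_2\le-2m+b$.

Let $c(A)$ count the adjacent pairs in $A\cup\{0,L+1\}$. Removing $A$ leaves $k+1-c(A)$ nonempty pieces. The argument of Sec.~\ref{sec:cost} now gives
\begin{equation}
E(A)\ge E_{L-\epsilon}-\epsilon m+(m+b)k-b\,c(A).
\end{equation}
This also holds when $k=L$, by the bound on $E_2$.

Set $\lambda=3.14$ and $\mu=m-\lambda=0.016$. It suffices to bound, uniformly in $\beta$, the sum over loops through a point with weight
\begin{equation}
\rho_{\lambda+b}(\gamma)\exp\Big(b\int c(A(\tau))\,d\tau\Big).
\end{equation}

{\it Path counting.} Measure vertical distances in units of $1/\lambda$, and put $q=b/\lambda$, so that $0.099<q<0.1$. Charge each adjacent pair to the point visited later. The weight of a segment then decays at rate $1+q$, reduced by $q$ for each closed side. Define
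\begin{equation}
\kappa=0.54,\qquad\alpha=\frac1{1+\kappa/2},\qquad\theta=0.63 .
\end{equation}
Give a new cross the weight $2v/\theta$ and an old cross the weight $\theta/2$. The values of partial paths are now:
\begin{itemize}
\item $2$ at the start or after a cross;
\item $Z(s-x)$ after a reversal as in (ii), where
$Z(r)=1-(\alpha-\theta)e^{-r}-\frac12\alpha\kappa e^{-2r}$;
\item $1+\kappa e^{-x}$ after any other bar, new or old;
\item $\theta$ once the loop has closed.
\end{itemize}
All values are at least $\theta$. Reaching $D$ yields weight times value at most $\theta$, because $(1+\kappa)/\sqrt6<\theta$. We also have $\sqrt6+4v/\theta^2<\alpha\lambda$. Hence an open side supplies weight times value at a rate of at most
\begin{equation}
S(s)=\alpha(1+\kappa e^{-s}),
\end{equation}
or at most $\alpha Z(s-x)$ if its bars are reversals.

By the integrating-factor method, one step contributes at most $\varphi(0)$ if $\varphi\ge\theta$ on $[0,D]$ and
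\begin{equation}
-\varphi'+(1+q)\varphi\ge\sum_{\rm two\ sides}
\begin{cases}q\varphi&\text{if closed},\\
\text{its rate}&\text{if open}.\end{cases}
\label{eq:super}
\end{equation}
The functions below satisfy $\varphi\le2$, so $q\varphi<\alpha\theta$. Closing a side then only lowers the right side of Eq.~(\ref{eq:super}). We may therefore count as closed only the sides specified in (i) and (ii).

Let $\varphi_1(s)=\alpha(1+\frac\kappa2e^{-s})$. It satisfies $-\varphi_1'+\varphi_1=S$, $\varphi_1(0)=1$ and $\varphi_1\ge\alpha$. There are three cases.

At the start or after a cross, take $\varphi=2\varphi_1$.

After a reversal, where $D\le r$, take
\begin{equation}
\varphi(s)=\varphi_1(s)-e^{s-r}[\varphi_1(r)-\theta].
\end{equation}
This is at least $\theta$ on $[0,r]$, and $\varphi(0)=Z(r)$.

After any other bar, take $\varphi(s)=\varphi_1(s)+Y(s-x)$. Here $Y(t)=Y(0)e^t$ for $t<0$, and
\begin{equation}
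Y(t)=\alpha\int_0^\infty e^{-(1+q)r}\,[Z(t+r)-q]\,dr
\end{equation}
for $t\ge0$. Then $0\le Y\le1$, and Eq.~(\ref{eq:super}) follows from $\varphi_1\ge\alpha$. Finally,
\begin{equation}
Y(0)=\alpha\Big[\frac{1-q}{1+q}-\frac{\alpha-\theta}{2+q}
-\frac{\alpha\kappa}{2(3+q)}\Big]<0.533<\kappa ,
\end{equation}
so $\varphi(0)\le1+\kappa e^{-x}$.

In each case $\varphi(0)$ is at most the old value. The closed loops therefore have total weight at most $2/\theta$, and Eq.~(\ref{eq:rec}) holds with the present $m$ and $\mu$. The argument of Sec.~\ref{sec:induct} gives (a) and (b) for $L\ge3$, with $2\mu=0.032>J_0/200$. The cases $L=1,2$ are immediate. The proofs of (c) and (d) use only (a).

\end{document}
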